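\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\nb}{\mathbf n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resolvent differences with rough data]{Eigenvalue asymptotics for resolvent differences with rough boundaries and coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the difference of the resolvents, and of their positive powers, of two elliptic operators in $\Omega\subseteq\R^N$ perturbed by weights on an Ahlfors regular set which may meet the boundary. Order sharp eigenvalue estimates are proved in Sobolev extension domains, for bounded measurable coefficients. In Lipschitz and more general domains we obtain Weyl asymptotics for rectifiable sets of dimension $N-1$, provided the coefficients have approximate limits almost everywhere on the set. This covers the difference of two Robin resolvents and the difference of the Neumann and Dirichlet resolvents. Power asymptotics is also established for non-arithmetic self-similar sets.
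\end{abstract}
\maketitle

\section{Introduction}

\subsection{Resolvent differences}
Let $A$ be the Neumann realization of $-\operatorname{div}a\nabla+t$ in a domain $\Omega\subseteq\R^N$, $N\ge2$. Take a measure $\mu$ with compact support $\Sigma\subset\overline\Omega$ and a real function $W$ on $\Sigma$. Adding $\int W|u|^2d\mu$ to the quadratic form of $A$ gives an operator $A_W$. The part of $\mu$ on the boundary produces a Robin condition, and the part inside $\Omega$ produces a $\delta$-interaction. We are interested in the eigenvalues of
\begin{equation}\label{R}
R_m=A_{V_1}^{-m}-A_{V_2}^{-m},\qquad m>0,
\end{equation}
and we always write $V=V_2-V_1$. We also consider $R_m^D=A^{-m}-A_D^{-m}$, where $A_D$ carries the Dirichlet condition on $\Sigma$ or on a compact part of it.

The subject goes back to Birman \cite{B62}, who proved that the singular numbers of $R^D_1$ are $O(j^{-2/(N-1)})$ when $\Sigma=\partial\Omega$ is of class $C^2$. For smooth data the asymptotics was found in \cite{BS79,G84}. Grubb \cite{G14} extended it to coefficients in $W^1_q$, $q>N$, and to boundaries of class $B^{3/2}_{p,2}$, which includes $C^{3/2+\varepsilon}$. For two Robin conditions the decay is faster \cite{BLLLP}. Its exact order is $j^{-3/(N-1)}$, and the asymptotics for smooth boundaries and piecewise H\"older weights is due to Grubb \cite{G11}. In the smooth setting, integer powers were estimated in \cite{BLL}, and asymptotics for $\delta$-interactions was obtained in \cite{BGLL}.

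The work closest to ours is Rozenblum's paper \cite{R26}. There $\mu$ satisfies Ahlfors conditions of a dimension $d>N-2$, the coefficients are smooth, and $V_1,V_2\in L_\vartheta(\mu)$ with $\vartheta=d/(d-N+2)$ (an Orlicz class if $N=2$). Upper estimates for $R_m$ are obtained for integer $m$. If $\mu$ lives on the boundary, they require it to be $C^{1,1}$ for $m=1$ and smooth for higher powers. For $m=1$, Weyl asymptotics is proved for rectifiable sets inside $\Omega$, and for the Robin problem when the boundary is $C^\infty$. Section 6 of \cite{R26} asks how far this smoothness can be relaxed, and whether there are asymptotic formulas for fractional $d$.

Other boundary spectral problems are already understood on Lipschitz domains. We mention the Steklov problem \cite{KLP,R23} and two-term asymptotics of Riesz means for Robin Laplacians \cite{FL}. These results do not describe the eigenvalues of \eqref{R}.

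\subsection{Rough data}
We show that the estimates need no smoothness at all. Let $\Omega$ be a Sobolev extension domain, let $a$ be bounded and measurable, and let $\mu$ be Ahlfors regular. The counting functions of the positive and negative eigenvalues of $R_1$ then satisfy, with $\theta=d/(d-N+4)$,
\[
c\int V_\pm^\theta d\mu\le\liminf_{\lambda\to0}\lambda^\theta n_\pm(\lambda,R_1)\le\limsup_{\lambda\to0}\lambda^\theta n_\pm(\lambda,R_1)\le C\int V_\pm^\theta d\mu
\]
(Theorem \ref{T.two}). The positive parts of $V_1,V_2$ need only belong to $L_\theta$ for $N>4$, to $L\log L$ for $N=4$, and to $L_1$ for $N<4$. For $N>4$ the exponent $\theta$ cannot be lowered. Upper estimates hold for all real $m>0$ (Theorem \ref{T.upper}).

Our main result, Theorem \ref{T.Weyl}, is the Weyl formula for $R_m$ and $R_m^D$, for all real $m>0$. It requires only that the measure, the domain and the coefficients become flat under magnification at almost every point of $\Sigma$. For the Laplacian in any bounded Lipschitz domain, with $d=N-1$ and $\mu$ the surface measure, it gives
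\begin{align*}
\lim_{\lambda\to0}\lambda^{d/3}n_\pm(\lambda,R_1)&=\frac{\omega_d}{(2\pi)^d}\int_{\partial\Omega}(V_\pm/2)^{d/3}d\mu,\\
\lim_{\lambda\to0}\lambda^{d/2}n_+(\lambda,R_1^D)&=\frac{\omega_d}{(2\pi)^d}\,2^{-d/2}\mu(\partial\Omega),
\end{align*}
where $\omega_d$ is the volume of the unit ball in $\R^d$. Continuous coefficients and coefficients in $W^1_1$ are allowed. An example shows that some condition on $a$ at $\Sigma$ is necessary. For fractional $d$, Theorem \ref{T.frac} gives power asymptotics on non-arithmetic self-similar sets.

For $m\ne1$ we keep the integrability assumption of \cite{R26} and do not determine the best one. The lower estimate for general Ahlfors regular measures is proved for $m=1$ only.

With rough data the domain of $A$ need not lie in $H^2$, so the reduction to Birman--Schwinger operators in Sobolev spaces used in \cite{R26} is not available. Instead we split $\lambda^{-m}$ into pieces, each of which acts at a single length scale. Only boundedly many scales affect the eigenvalues of a given size. At each scale we compute the traces of all powers by magnifying the data around a point of $\Sigma$.

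Several tools are classical. Localization by finite propagation speed comes from \cite{CGT}, and the passage from traces of powers to eigenvalues is the usual proof of Szeg\H o's theorem. Approximation of weights follows Birman and Solomyak, as in \cite{R26}. Section 5 uses Moser's iteration and Cwikel's decomposition \cite{Cw}. The use of renewal theory follows \cite{Lal,SV}; see \cite{NS,Endo} for Kre\u\i n--Feller operators in higher dimensions.

\section{Abstract estimates and related spectral properties}

\subsection{Counting functions}
For a compact operator $K$, let $n(\lambda,K)$ be the number of singular numbers greater than $\lambda$. If $K=K^*$, let $n_\pm(\lambda,K)$ be the number of eigenvalues of $\pm K$ greater than $\lambda$. As in \cite{R26}, the symbols $\nb^{\sup}_\pm(K,\theta)$, $\nb^{\inf}_\pm(K,\theta)$, $\nb_\pm(K,\theta)$ denote the upper limit, the lower limit and the limit of $\lambda^\theta n_\pm(\lambda,K)$ as $\lambda\to0$. The sign is dropped for singular numbers.

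For operators, $\|\cdot\|_p$ is the Schatten quasinorm, $0<p\le\infty$. Recall that $\|\cdot\|_p^{\min(p,1)}$ is subadditive and that $n(\lambda,K)\le\lambda^{-p}\|K\|_p^p$. We use the Ky Fan inequalities
\[
n_\pm(\lambda_1+\lambda_2,K_1+K_2)\le n_\pm(\lambda_1,K_1)+n_\pm(\lambda_2,K_2)
\]
and their standard consequence \cite[Sect.~11.6]{BSbook}.

\begin{lem}\label{L.BS}
If $\nb^{\sup}(K-K_j,\theta)\to0$, then each of the quantities $\nb^{\sup}$, $\nb^{\sup}_\pm$, $\nb^{\inf}_\pm$ for $K_j$ converges to the same quantity for $K$.
\end{lem}

\subsection{Functions of two operators}
Let $g(s)=\int\hat g(\tau)e^{i\tau s}d\tau$ belong to $C_0^\infty(\R)$. For bounded self-adjoint $S_1,S_2$ and bounded $Y$, put
\[
\Gamma_g(S_1,S_2)Y=i\int\hat g(\tau)\int_0^\tau e^{irS_1}Ye^{i(\tau-r)S_2}\,dr\,d\tau .
\]
On bounded sets this expression is Lipschitz in $(S_1,S_2,Y)$ for the operator norm. It converges weakly when $S_1,S_2$ converge strongly and $Y$ converges weakly. Duhamel's formula gives
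\begin{equation}\label{Duh}
g(S_1)-g(S_2)=\Gamma_g(S_1,S_2)(S_1-S_2).
\end{equation}

\begin{lem}\label{L.Sp}
Let $g$ vanish on $(-\infty,0]$. Suppose that $0\le S_\iota\le1$ and $s_j(S_\iota)\le C_0j^{-2/N}$ for $\iota=1,2$. Then, for every $p>0$,
\[
\|g(S_1)-g(S_2)\|_p\le C(g,p,C_0,N)\|S_1-S_2\|.
\]
\end{lem}

\begin{proof}
The function $g_n(s)=s^{-n}g(s)$ is again in $C_0^\infty$ and is flat at $0$. We have
\begin{equation}\label{split}
g(S_1)-g(S_2)=S_1^n\bigl(g_n(S_1)-g_n(S_2)\bigr)+(S_1^n-S_2^n)g_n(S_2).
\end{equation}
For $n>N/(2p)$, both $\|S_1^n\|_p$ and $\|g_n(S_2)\|_p$ are bounded. By \eqref{Duh}, the two differences on the right have norms at most $C\|S_1-S_2\|$.
\end{proof}

\subsection{Summation over scales}
Fix $m,d>0$ and $\kappa\ge0$, and put $\ell=2m+\kappa$, $\theta=d/\ell$. Let $D(h)$, $h>0$, be self-adjoint operators. Suppose that for some $p_0<\min(\theta,1)$ and $p_1>\theta$,
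\begin{equation}\label{hyp}
\begin{aligned}
\|D(h)\|_{p}&\le\beta h^\kappa(\mathfrak m h^{-d})^{1/p}&&\text{for }h\le h_0,\ p\in\{p_0,p_1\},\\
\|D(h)\|_{p_0}&\le C'h^{-2m-1}&&\text{for }h>h_0.
\end{aligned}
\end{equation}
Set
\[
R(h)=\sum_{k\in\mathbb Z}(2^kh)^{2m}D(2^kh),\qquad M_K(h)=h^{-\ell}\sum_{|k|\le K}(2^kh)^{2m}D(2^kh).
\]

\begin{lem}\label{L.scales}
\emph{(i)} For each $h$, $\nb^{\sup}(R(h),\theta)\le C\mathfrak m\beta^\theta$, with $C$ independent of $h_0$ and $C'$.

\emph{(ii)} Suppose that $R(h)=R$ does not depend on $h$. Suppose also that, for every $K$, the functions $h^dn_\pm(s,M_K(h))$ converge as $h\to0$ to a monotone function $\mathcal N_K^\pm(s)$ at its points of continuity. Then $\nb_\pm(R,\theta)$ exists and equals $\lim_{K\to\infty}s^\theta\mathcal N_K^\pm(s)$ for every $s>0$.
\end{lem}

\begin{proof}
For $\tau=2^kh\le h_0$ we have $\|\tau^{2m}D(\tau)\|_p\le\beta\mathfrak m^{1/p}\tau^{\ell-d/p}$. The exponent of $\tau$ is positive for $p_1$ and negative for $p_0$. Summing geometric series, we obtain for $\rho\le h_0$, uniformly in $h$,
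\begin{align*}
n\Bigl(\lambda,\sum_{\tau\le\rho}\tau^{2m}D(\tau)\Bigr)&\le C\mathfrak m\rho^{-d}(\beta\rho^\ell/\lambda)^{p_1},\\
n\Bigl(\lambda,\sum_{\tau>\rho}\tau^{2m}D(\tau)\Bigr)&\le C\mathfrak m\rho^{-d}(\beta\rho^\ell/\lambda)^{p_0}+C''\lambda^{-p_0}.
\end{align*}
The choice $\beta\rho^\ell=\lambda$ proves (i).

Next take $\lambda=\varepsilon h^\ell/2$, with $\rho=2^{-K-1}h$ in the first inequality and $\rho=2^Kh$ in the second. This shows that
\[
\delta_K:=\limsup_{h\to0}h^dn\bigl(\varepsilon,h^{-\ell}R-M_K(h)\bigr)\to0\quad\text{as }K\to\infty
\]
for every $\varepsilon>0$. By the Ky Fan inequalities, for $s>2\varepsilon$ all limit points of $h^dn_\pm(sh^\ell,R)$ lie in the interval
\begin{equation}\label{sandwich}
\bigl[\mathcal N_K^\pm(s+2\varepsilon)-\delta_K,\ \mathcal N_K^\pm(s-2\varepsilon)+\delta_K\bigr].
\end{equation}
The extreme limit points are $s^{-\theta}\nb_\pm^{\inf}$ and $s^{-\theta}\nb_\pm^{\sup}$. Hence
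\[
(s+2\varepsilon)^{-\theta}\nb_\pm^{\sup}-\delta_K\le\mathcal N_K^\pm(s)\le(s-2\varepsilon)^{-\theta}\nb_\pm^{\inf}+\delta_K
\]
for $s>4\varepsilon$. Let $K\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Elliptic operators with rough data}

\subsection{Domains, measures and traces}
Throughout the paper we assume the following.
\begin{itemize}
\item The domain $\Omega$ has a linear extension operator $\mathcal E$ to $\R^N$, bounded both in $L_2$ and in $H^1$. Examples are $\R^N$, Lipschitz domains with compact boundary, and bounded uniform domains \cite{Rog}.
\item The matrix $a(X)$ is real, symmetric and measurable, and $\Lambda^{-1}\le a\le\Lambda$.
\item The measure $\mu$ has compact support $\Sigma\subset\overline\Omega$, and $\mu(B(x,r))\le Cr^d$ for all $x,r$, where $N-2<d\le N$.
\end{itemize}
A compact set $E\subset\Sigma$ is called \emph{regular} if $\mu(B(x,r))\ge c_Er^d$ for $x\in E$, $r\le1$. Thus $\mu$ is Ahlfors regular exactly when $\Sigma$ is regular. We write $E^r$ for the closed $r$-neighbourhood of $E$, and
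\[
\sigma=d-N+2\in(0,2],\qquad\vartheta=d/\sigma .
\]
As in \cite{R26}, $L_{(p)}$ means $L_p(\mu)$ for $p>1$ and $L_1(\mu)$ for $p<1$. For $p=1$ it means the Orlicz space of $\Psi(s)=(1+s)\log(1+s)-s$, with the Luxemburg norm.

The trace $\gamma u$ of $u\in H^1(\Omega)$ is defined as the trace of $\mathcal Eu$ on $\Sigma$. The trace theorems of D.~R.~Adams and Maz'ya \cite[Sects.~1.4.1, 11.8]{Maz} give
\begin{align}
\|\gamma u\|_{L_q(\mu)}&\le C\|u\|_{H^1},\quad q=2d/(N-2),&&N\ge3,\label{T1}\\
\int_Ue^{c|\gamma u|^2}d\mu&\le C\quad\text{if }\|u\|_{H^1}\le1,&&N=2,\label{T2}
\end{align}
where $U$ is any ball of a fixed radius. Applying these inequalities in $\R^N$ to a lattice of cubes, and scaling, one gets
\begin{equation}\label{T3}
\|\gamma u\|^2_{L_2(\mu)}\le C\delta^\sigma\bigl(\|\nabla u\|^2+\delta^{-2}\|u\|^2\bigr),\qquad0<\delta\le1 .
\end{equation}
Unmarked norms of functions are taken in $L_2(\Omega)$.

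An extension domain satisfies $|\Omega\cap B(x,r)|\ge cr^N$ for $x\in\overline\Omega$, $r\le1$ \cite{HKT}. Moreover, $\mu$-almost every point is a Lebesgue point of $\mathcal Eu$, since $\mu$ does not charge sets of zero capacity. Hence $\gamma u(x)$ is the limit of the means of $u$ over $\Omega\cap B(x,r)$. In particular $\gamma$ is local, and it commutes with multiplication by Lipschitz functions and with truncation.

\subsection{The operators}
Fix $t>0$. The operator $A_W$ is defined by the form
\[
\mathfrak a_W[u]=\int_\Omega\bigl(a\nabla u\cdot\nabla\bar u+t|u|^2\bigr)dX+\int W|\gamma u|^2d\mu ,
\]
and $A=A_0$. By \eqref{T1} and \eqref{T2}, the last term is at most $C\|W\|_{(\vartheta)}\|u\|_{H^1}^2$ in modulus. Approximating $W\in L_{(\vartheta)}$ by bounded functions and using \eqref{T3}, we see that this term is compact in $H^1$ and has relative bound zero.

More generally, let $W_-\in L_{(\vartheta)}$ and $W_+\in L_1(\mu)$. Then $\mathfrak a_W$ is closed and densely defined on $\{u\in H^1:\int W_+|\gamma u|^2d\mu<\infty\}$. We call $W$ \emph{admissible} if
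\begin{equation}\label{adm}
\mathfrak a_W[u]\ge c\|u\|_{H^1}^2
\end{equation}
with some $c>0$. This always holds for large $t$.

If $d<N$ and $E$ is regular, then $E$ has Lebesgue measure zero. We denote by $A_D$ the operator of the form $\mathfrak a_0$ restricted to the functions with $\gamma u=0$ $\mu$-almost everywhere on $E$. For a Lipschitz domain with the surface measure and $E=\partial\Omega$, this is the usual Dirichlet operator.

We treat two kinds of pairs $B_1,B_2$ together. In both, $E$ is a regular set.
\begin{itemize}
\item[(R)] $B_\iota=A_{V_\iota}$, where $V_1,V_2\in L_{(\vartheta)}$ are admissible and vanish outside $E$. Here we put $\kappa=\sigma$.
\item[(D)] $B_1=A$, $B_2=A_D$ and $d<N$. Here we put $\kappa=0$.
\end{itemize}

By \emph{rescaling} at $(x,h)$, $h\le1$, we mean the unitary substitution $u(X)=h^{-N/2}v((X-x)/h)$. Put $\Omega_{x,h}=(\Omega-x)/h$ and $\mu_{x,h}(e)=h^{-d}\mu(x+he)$. The operator $h^2A_W$ becomes the operator of the form
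\begin{equation}\label{resc}
\int_{\Omega_{x,h}}\bigl(a(x+hy)\nabla v\cdot\nabla\bar v+h^2t|v|^2\bigr)dy+h^\sigma\int W(x+hy)|\gamma v|^2d\mu_{x,h}.
\end{equation}
The norms of the rescaled extension operators are bounded, so \eqref{T1}--\eqref{T3} hold uniformly in $x$ and $h$. After adding $\|v\|^2$, the form \eqref{resc} dominates $c\|v\|_{H^1}^2$. In general $c$ depends on the constant in \eqref{adm}. If $W$ is bounded and $h\le h_0(W)$, then \eqref{T3} shows that $c$ can be chosen independent of $W$.

\subsection{Localization}
Let $B$ be $A_D$, or $A_W$ with admissible $W\in L_{(\vartheta)}$. Denote its form by $\mathfrak b$. For a closed ball $U$, let $B^U$ be the operator in $L_2(\Omega\cap U)$ obtained by restricting $\mathfrak b$ to the functions vanishing outside $U$. If $U$ has radius $\rho h$, $\rho\ge1$, then
\begin{equation}\label{Weylb}
1+\lambda_j(h^2B^U)\ge c\rho^{-2}j^{2/N}.
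\end{equation}
To see this, rescale, apply $u\mapsto\mathcal Eu|_U$, and compare with the Neumann Laplacian in the ball by the minimax principle.

Let $\mathcal B$ be the class of functions $f$ such that $f(\tau^2)=\int\varphi(s)\cos(s\tau)ds$ with a real even $\varphi\in C_0^\infty(\R)$. Such $f$ are smooth and rapidly decreasing on $[0,\infty)$. Therefore $f(\lambda)=g((1+\lambda)^{-1})$ with $g$ as in Lemma \ref{L.Sp}.

\begin{lem}\label{L.loc}
For each $f\in\mathcal B$ there is $L=L(f,\Lambda)$ with the following property. If $u$ is supported in a compact set $Q$ and $h>0$, then $f(h^2B)u$ is supported in $Q^{Lh}$. If also $Q^{Lh}\subset U$, then $f(h^2B)u=f(h^2B^U)u$.
\end{lem}

\begin{proof}
For a bounded real Lipschitz function $\psi$,
\[
\operatorname{Re}\mathfrak b[u,e^{2\psi}u]=\mathfrak b[e^\psi u]-\int a\nabla\psi\cdot\nabla\psi\,|e^\psi u|^2\ge-\Lambda\|\nabla\psi\|_{L_\infty}^2\|e^\psi u\|^2 .
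\]
Hence $\|e^\psi e^{-sB}e^{-\psi}\|\le\exp(s\Lambda\|\nabla\psi\|^2_{L_\infty})$. Optimizing in $\psi$ gives the Davies--Gaffney estimate
\[
|(e^{-sB}u,v)|\le e^{-r^2/(4\Lambda s)}\|u\|\|v\|
\]
for $u,v$ whose supports are at distance $r$. By \cite[Theorem 3.4]{CS}, this estimate implies that $\cos(s\sqrt B)$ enlarges supports by at most $\sqrt\Lambda|s|$.

Let $u$ be in the form domain. As long as $z(s)=\cos(s\sqrt B)u$ is supported in $U$, it belongs to the form domain of $B^U$. Testing the wave equation with the eigenfunctions of $B^U$ then shows that $z(s)=\cos(s\sqrt{B^U})u$. It remains to write $f(h^2B)=\int\varphi(s)\cos(sh\sqrt B)ds$ and to approximate a general $u$ by functions with slightly larger support.
\end{proof}

For a pair (R) or (D), put
\[
D_f(h)=f(h^2B_1)-f(h^2B_2).
\]
If $U\cap E=\emptyset$, then $B_1^U=B_2^U$. By Lemma \ref{L.loc} and self-adjointness,
\begin{equation}\label{supp}
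D_f(h)=1_{E^{Lh}}D_f(h)1_{E^{Lh}}.
\end{equation}

Finally, choose $\phi\in\mathcal B$ with $\int_0^\infty\tau^{2m-1}\phi(\tau^2)d\tau=1$. The function $\Phi(\lambda)=\int_1^2\tau^{2m-1}\phi(\tau^2\lambda)d\tau$ belongs to $\mathcal B$. For every $h>0$,
\[
\lambda^{-m}=\sum_{k\in\mathbb Z}(2^kh)^{2m}\Phi(4^kh^2\lambda),
\]
uniformly for $\lambda\ge c>0$. Thus, in the notation of Section 2.3 with $D=D_\Phi$,
\begin{equation}\label{dec}
\begin{gathered}
B_1^{-m}-B_2^{-m}=R(h),\qquad M_K(h)=h^{-\kappa}D_{f_K}(h),\\
f_K(\lambda)=\sum_{|k|\le K}2^{2mk}\Phi(4^k\lambda)\in\mathcal B .
\end{gathered}
\end{equation}

\section{Spectral estimates for powers of resolvents}

\subsection{Estimates at one scale}
Fix $f\in\mathcal B$ and $h\le1$. Tile $\R^N$ by cubes $Q$ of side $h$, and let $U_Q$ be the closed ball concentric with $Q$ of radius $(L+\sqrt N)h$. Put
\[
\epsilon_Q=\bigl\|(1+h^2B_1^{U_Q})^{-1}-(1+h^2B_2^{U_Q})^{-1}\bigr\|\le1 .
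\]
This number vanishes unless $U_Q$ meets $E$. By regularity and bounded overlap, for each compact $E'\subset E$,
\begin{equation}\label{count}
\#\{Q:U_Q\cap E'\ne\emptyset\}\le Ch^{-d}\mu(E'^{\,h}).
\end{equation}

\begin{lem}\label{L.cubes}
For any union $O$ of cubes of the tiling and any $0<p\le\infty$,
\[
\|D_f(h)1_O\|_p\le C\|(\epsilon_Q)_{Q\subset O}\|_{\ell_p}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{L.loc}, in $D_f(h)1_Q$ we may replace $B_\iota$ by $B_\iota^{U_Q}$. Then \eqref{Weylb} and Lemma \ref{L.Sp} give $\|D_f(h)1_Q\|_p\le C\epsilon_Q$. Split the cubes into a bounded number of families such that the balls $U_Q$ within each family are disjoint. The sum over one family is an orthogonal sum.
\end{proof}

\begin{lem}\label{L.one}
\emph{(i)} In case \emph{(R)}, $\|D_f(h)\|_p\le C\|V\|_{(\vartheta)}h^{\sigma-d/p}$ for $0<p\le\vartheta$, $h\le1$. Here $C$ depends on $V_1,V_2$ only through the constant in \eqref{adm}.

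\emph{(ii)} In case \emph{(R)} with bounded weights, $\epsilon_Q\le Ch^\sigma\sup_{U_Q}|V|$. For $h\le h_0(V_1,V_2)$, this constant and the one in Lemma \ref{L.cubes} do not depend on the weights.

\emph{(iii)} In both cases, $\|D_f(h)\|_p\le C(p,n,h_0)h^{-n}$ for $h\ge h_0$ and all $p,n,h_0>0$.
\end{lem}

\begin{proof}
The resolvent identity for forms gives
\[
\epsilon_Q\le C\beta_Q,\qquad\beta_Q=\sup\Bigl\{\int_{U_Q}|V||\gamma u|^2d\mu:\ \|\nabla u\|^2+h^{-2}\|u\|^2\le1\Bigr\}.
\]
Statement (ii) follows from \eqref{T3} and the observation after \eqref{resc}.

For (i), normalize $\|V\|_{(\vartheta)}=1$ in the definition of $\beta_Q$. If $N\ge3$, then \eqref{T1} and H\"older's inequality give $\beta_Q^\vartheta\le C\int_{U_Q}|V|^\vartheta d\mu$. If $N=2$, then $\vartheta=1$. In this case Young's inequality $sr\le\Psi(s)+e^r$ and the rescaled inequality \eqref{T2} give
\[
\beta_Q\le C\int_{U_Q}\Psi(|V|)d\mu+Ch^d .
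\]
In either case $\sum\beta_Q^\vartheta\le C$, where the sum runs over the $O(h^{-d})$ cubes with $U_Q\cap E\ne\emptyset$. By H\"older's inequality, $\|(\beta_Q)\|_{\ell_p}\le Ch^{d/\vartheta-d/p}$, and Lemma \ref{L.cubes} gives (i).

For $h_0\le h\le1$, statement (iii) follows from Lemma \ref{L.cubes}. For $h\ge1$, use \eqref{supp} and localize to a single ball $U$ of radius $Ch$. By \eqref{adm} and by \eqref{Weylb} at unit scale, $h^2\lambda_j(B_\iota^U)\ge c\max(h^2,j^{2/N})$. The rapid decay of $f$ now bounds each $\|f(h^2B_\iota^U)\|_p$ by $Ch^{-n}$.
\end{proof}

\subsection{Upper estimates}
Put $\ell=2m+\kappa$ and $\theta=d/\ell$. Explicitly,
\begin{equation}\label{theta}
\theta=\frac{d}{d-N+2+2m}\ \text{ in case (R)},\qquad\theta=\frac d{2m}\ \text{ in case (D)}.
\end{equation}
By Lemmas \ref{L.cubes} and \ref{L.one}, conditions \eqref{hyp} hold for $D_\Phi$. In case (R) we take $p_1=\vartheta>\theta$, and Lemma \ref{L.scales} yields
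\begin{equation}\label{cont}
\nb^{\sup}(A_{W}^{-m}-A_{W'}^{-m},\theta)\le C\|W-W'\|_{(\vartheta)}^\theta
\end{equation}
for admissible $W,W'$ supported in $E$. The constant stays bounded when $W'\to W$ in $L_{(\vartheta)}$. By Lemma \ref{L.BS}, it therefore suffices to prove the estimates and asymptotic formulas below for a dense class of weights.

One such class consists of \emph{step pairs}. In a step pair, $V_1$ and $V_2$ are constant on each of finitely many disjoint compact sets $E_j\subset E$ and vanish elsewhere. We then write $V=\sum v_j1_{E_j}$.

\begin{thm}\label{T.upper}
Let $m>0$. In cases \emph{(R)} and \emph{(D)} respectively,
\[
\nb^{\sup}(R_m,\theta)\le C\int|V|^\theta d\mu,\qquad\nb^{\sup}(R_m^D,\theta)\le C\mu(E).
\]
The constant depends only on $\Omega,\Lambda,\mu,c_E,m$.
\end{thm}

\begin{proof}
In case (D), \eqref{count} and Lemma \ref{L.cubes} give \eqref{hyp} with $\beta=C$ and $\mathfrak m=\mu(E^{h_0})$. Apply Lemma \ref{L.scales} and let $h_0\to0$.

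In case (R), take a step pair. Choose $r>0$ such that the sets $E_j^{2r}$ are disjoint, and choose $h_0$ much smaller than $r$. For $h\le h_0$, Lemma \ref{L.loc} and \eqref{supp} show that $D_\Phi(h)$ is an orthogonal sum of operators acting in the spaces $L_2(\Omega\cap E_j^r)$. By \eqref{count} and Lemmas \ref{L.cubes} and \ref{L.one}(ii), the $j$-th summand satisfies the first line of \eqref{hyp} with $\beta=C|v_j|$ and $\mathfrak m=\mu(E_j^r)$.

The scales greater than $h_0$ contribute to $R(1)$ an operator belonging to every Schatten class. Counting functions add over orthogonal sums, so
\[
\nb^{\sup}(R_m,\theta)\le C\sum_j|v_j|^\theta\mu(E_j^r).
\]
Let $r\to0$.
\end{proof}

\section{The difference of resolvents}

In this section $m=1$, $\ell=\sigma+2$ and $\theta=d/\ell$. Thus $\theta>1$ exactly when $N>4$. We assume that
\begin{equation}\label{class}
\begin{gathered}
V_1,V_2\text{ are admissible},\qquad(V_\iota)_+\in L_{(\theta)},\quad(V_\iota)_-\in L_{(\vartheta)};\\
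\mu\text{ is Ahlfors regular if }N\le4 .
\end{gathered}
\end{equation}
Such weights need not define bounded forms in $H^1$.

\subsection{Weighted traces}
Let $B=A_W$, with $W$ bounded and admissible.

\begin{lem}\label{L.Moser}
Let $0<p\le2$, $h\le h_0(W)$ and $F\in L_2(\mu)$. Let $\Pi$ be the spectral projection of $B$ for $[0,h^{-2}]$. Then, with $C$ independent of $W$,
\[
\|F\gamma\Pi\|_p^p\le C\sum_Q\Bigl(h^{-N}\int_Q|F|^2d\mu\Bigr)^{p/2},
\]
where the sum runs over the cubes of side $h$.
\end{lem}

\begin{proof}
Choose $f\in\mathcal B$ with $f\ge1$ on $[0,1]$. It suffices to estimate $F\gamma f(h^2B)$. Since $p\le2$, the $p$-th power of its quasinorm is at most $\sum_Q\|1_QF\gamma f(h^2B)\|_p^p$. By the adjoint form of Lemma \ref{L.loc}, in each term we may replace $B$ by $B^U$, where $U$ is a ball of radius $Ch$ around $Q$.

Rescale, and assume that $h^\sigma\sup|W|\le1$. Let $e$ be a real normalized eigenfunction of the rescaled local operator, with eigenvalue $\eta$. For $r\ge2$, test its equation with $e\min(|e|,n)^{r-2}$. With $z=e\min(|e|,n)^{r/2-1}$ we obtain
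\[
cr^{-1}\|\nabla z\|^2\le\eta\|z\|^2+\|\gamma z\|^2_{L_2(\mu_{x,h})}.
\]
Inequality \eqref{T3}, with $\delta^\sigma$ a small multiple of $1/r$, gives
\[
\|z\|_{H^1}^2\le Cr^{2/\sigma}(1+\eta)\|z\|^2 .
\]
The space $H^1$ embeds into $L_{2b}$ for some $b>1$. Letting $n\to\infty$, we find that
\[
\|e\|_{L_{br}}\le\bigl(Cr^{2/\sigma}(1+\eta)\bigr)^{1/r}\|e\|_{L_r}.
\]
Iteration over $r=2b^k$ yields $\|e\|_{L_\infty}\le C(1+\eta)^C$. The same bound holds for $\gamma e$.

In the original variables this bound acquires the factor $h^{-N/2}$. Now apply the inequality $\|T\|_p^p\le\sum_j\|Te_j\|^p$, valid for $p\le2$, in the basis of eigenfunctions. The series $\sum_j|f(\eta_j)|^p(1+\eta_j)^{Cp}$ is bounded by \eqref{Weylb}.
\end{proof}

\begin{lem}\label{L.Cw}
Let $0\le P\in L_{(\theta)}$. Then $K_P=P^{1/2}\gamma B^{-1}$ is compact, and
\[
\nb^{\sup}(K_P^*K_P,\theta)\le C\|P\|_{(\theta)}^\theta
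\]
with $C$ independent of $W$ and $P$.
\end{lem}

\begin{proof}
Normalize $\|P\|_{(\theta)}=1$, and fix $k_0$ with $2^{-k_0}\le h_0(W)$. By Lemma \ref{L.Moser}, the part of $K_P$ corresponding to the spectrum of $B$ in $[0,4^{k_0}]$ lies in every Schatten class. We discard it.

For $k>k_0$, let $\Pi_k$ be the spectral projection for $(4^{k-1},4^k]$. For $j\in\mathbb Z$, let $P_j$ be the restriction of $P$ to $\{2^{j-1}<P\le2^j\}$. The blocks $K_{jk}=K_{P_j}\Pi_k$ form an operator matrix. By \eqref{T3} and Lemma \ref{L.Moser},
\[
\|K_{jk}\|^2\le C2^{j-k\ell},\qquad\|K_{jk}\|_2^2\le C2^{k(N-4)}\int P_jd\mu .
\]
Call a block \emph{small} if $2^{j-k\ell}\le\lambda$, and \emph{large} otherwise. By Schur's test, any sum of small blocks has norm at most $C\sqrt\lambda$.

Let $N>4$. The sum of the large blocks has squared Hilbert--Schmidt norm at most
\[
C\int P(P/\lambda)^{(N-4)/\ell}d\mu=C\lambda^{1-\theta}.
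\]
Hence $n(C\sqrt\lambda,K_P)\le C\lambda^{-\theta}$ for small $\lambda$.

Let $N\le4$, and choose $k_1$ with $2^{-k_1\ell}\asymp\lambda$. Only $O(2^{kd})$ cubes of side $2^{-k}$ meet $\Sigma$. So Lemma \ref{L.Moser} and H\"older's inequality give, for $p<\min(1,2\theta)$,
\[
\Bigl\|\sum_{k_0<k\le k_1}K_P\Pi_k\Bigr\|_p^p\le C\sum_{k\le k_1}2^{k(d-p\ell/2)}\le C\lambda^{p/2-\theta}.
\]
Consider the large blocks with $k>k_1$. For $N<4$, the squared Hilbert--Schmidt norm of their sum is at most $C2^{k_1(N-4)}\le C\lambda^{1-\theta}$. For $N=4$, we have $\theta=1$, and it is at most $C\int P\log(2+P)d\mu\le C$. Again $n(C\sqrt\lambda,K_P)\le C\lambda^{-\theta}$.
\end{proof}

We shall use the variational formula
\[
(A_{W'}^{-1}v,v)=\max_u\bigl(2\operatorname{Re}(v,u)-\mathfrak a_{W'}[u]\bigr).
\]
Substituting $u=B^{-1}v$ gives
\begin{equation}\label{convex}
\bigl((B^{-1}-A_{W'}^{-1})v,v\bigr)\le\int(W'-W)|\gamma B^{-1}v|^2d\mu
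\end{equation}
for every $W'$ as in \eqref{class}. This $u$ lies in the form domain of $A_{W'}$ by Lemma \ref{L.Cw}.

\begin{lem}\label{L.trunc}
Let $W'$ be as in \eqref{class}. Let $G_n$ be increasing Borel sets such that $W'$ is bounded on each of them and $\mu(\Sigma\setminus G_n)\to0$. Then $W_n=W'1_{G_n}$ is admissible for large $n$, and
\[
\nb^{\sup}(A_{W'}^{-1}-A_{W_n}^{-1},\theta)\to0 .
\]
\end{lem}

\begin{proof}
We first show that \eqref{adm} holds for $W_n$ uniformly for large $n$. Otherwise there are $u_n$ with $\|u_n\|_{H^1}=1$ and $\limsup\mathfrak a_{W_n}[u_n]\le0$ along a subsequence. We may assume that $u_n\to u$ weakly. The form of $W'_-$ is compact, so $u\ne0$. Lower semicontinuity and monotone convergence give $\mathfrak a_{W'}[u]\le0$, a contradiction.

Put $B=A_{W_n}$ and $P^\pm=(W'-W_n)_\pm$. By \eqref{convex},
\[
A_{W'}^{-1}-B^{-1}\ge-K_{P^+}^*K_{P^+}.
\]
Since $\|P^-\|_{(\vartheta)}\to0$, for large $n$ we have $2\int P^-|\gamma z|^2d\mu\le\mathfrak a_{W_n}[z]$ for all $z\in H^1$. Writing $u=B^{-1}v+z$, we obtain
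\begin{align*}
2\operatorname{Re}(v,u)-\mathfrak a_{W'}[u]&\le(B^{-1}v,v)-\mathfrak a_{W_n}[z]+\int P^-|\gamma u|^2d\mu\\
&\le(B^{-1}v,v)+2\|K_{P^-}v\|^2 .
\end{align*}
Thus $A_{W'}^{-1}-B^{-1}\le2K_{P^-}^*K_{P^-}$. Apply Lemma \ref{L.Cw}, noting that $\|P^\pm\|_{(\theta)}\to0$.
\end{proof}

\subsection{Two-sided estimates}

\begin{thm}\label{T.two}
Under conditions \eqref{class}, with $\theta=d/(d-N+4)$,
\[
\nb_\pm^{\sup}(R_1,\theta)\le C\int V_\pm^\theta d\mu .
\]
If $\mu$ is Ahlfors regular, then also
\[
\nb_\pm^{\inf}(R_1,\theta)\ge c\int V_\pm^\theta d\mu .
\]
The positive constants $c,C$ do not depend on $V_1,V_2$.
\end{thm}

\begin{proof}
By Lemmas \ref{L.trunc} and \ref{L.BS}, we may assume that the weights are bounded. By symmetry it suffices to treat the sign $+$.

For $N>4$ the upper bound follows from \eqref{convex} with $B=A_{V_1}$ and Lemma \ref{L.Cw}. For $N\le4$ it follows from $R_1\le A_{V_1}^{-1}-A_{\max(V_1,V_2)}^{-1}$ and Theorem \ref{T.upper}.

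For the lower bound, take a step pair and put $B=A_{V_2}$, with form $\mathfrak b$. By \eqref{convex},
\begin{equation}\label{low}
(R_1Bu,Bu)\ge\int V|\gamma u|^2d\mu
\end{equation}
for $u$ in the domain of $B$. Fix $f\in\mathcal B$ with $f(0)=1$. For each $j$ with $v_j>0$, define $h$ by $v_jh^\ell=C_1\lambda$, and put $\rho=Jh$. The large constants $J$ and $C_1$ are chosen below.

By the density theorem, for small $\lambda$ the points $x\in E_j$ with $\mu(E_j\cap B(x,\rho))\ge c\rho^d$ carry at least half of $\mu(E_j)$. A maximal $7\rho$-separated set of such points has at least $c\rho^{-d}\mu(E_j)$ elements. For each of them take a cut-off function $\zeta$ which equals $1$ on $B(x,\rho)$, is supported in $B(x,2\rho)$, and satisfies $|\nabla\zeta|\le2/\rho$. Put $u=f(h^2B)\zeta$.

For large $J$, Lemma \ref{L.loc} shows that $u$ and $Bu$ are supported in $B(x,3\rho)$. Moreover, $\|Bu\|^2\le Ch^{-4}\rho^N$. Since $(1+s)|f(s)-1|^2\le Cs$, inequality \eqref{T3} gives, for small $\lambda$,
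\[
\|\gamma(u-\zeta)\|_{L_2(\mu)}^2\le Ch^\sigma\mathfrak b[\zeta]\le Ch^\sigma\rho^{N-2}=CJ^{-\sigma}\rho^d .
\]
Fix $J$ so large that this implies $\int_{E_j}|\gamma u|^2d\mu\ge c\rho^d$. Then
\[
\int V|\gamma u|^2d\mu\ge c'v_jh^\ell\|Bu\|^2>\lambda\|Bu\|^2
\]
if $C_1$ is large enough.

For small $\lambda$, all these functions, for all $j$, have disjoint supports. So the last inequality holds on their span, and \eqref{low} gives
\[
n_+(\lambda,R_1)\ge c\lambda^{-\theta}\sum_{v_j>0}v_j^\theta\mu(E_j).\qedhere
\]
\end{proof}

\begin{rem}
Let $\mu$ be Ahlfors regular, $V_1=0$, and $0\le V_2\in L_1(\mu)\setminus L_\theta(\mu)$, so that $N>4$. Comparison with the weights $\min(V_2,n)$ shows that $\lambda^\theta n_+(\lambda,R_1)\to\infty$. Thus the condition on the positive parts is optimal for $N>4$.
\end{rem}

\section{Eigenvalue asymptotics}

In the lemmas and computations of this section, the pair is of type (D), or of type (R) with bounded weights. We fix $f\in\mathcal B$ and put $M(h)=h^{-\kappa}D_f(h)$. By Lemmas \ref{L.cubes} and \ref{L.one},
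\begin{equation}\label{unif}
\|M(h)\|\le C,\qquad\|M(h)1_U\|_1\le C
\end{equation}
for $h\le1$ and for balls $U$ whose radius is a fixed multiple of $h$.

\subsection{Traces at one scale}\label{S.traces}
Suppose that $h^d\Tr M(h)^k$ converges as $h\to0$ for every integer $k\ge2$. Consider the measures $h^d\sum s^2\delta_s$, where $s$ runs over the eigenvalues of $M(h)$. They are supported in a fixed interval and all their moments converge, so they converge weakly. Hence $h^dn_\pm(s,M(h))$ converges at the continuity points of the limit, and this limit is determined by the moments. For $f=f_K$ this is the hypothesis of Lemma \ref{L.scales}(ii).

To compute the moments, take a continuous radial function $\chi\ge0$ with compact support, equal to $1$ on $B(0,L+1)$. Put
\[
\Theta_h(X)=h^{-d}\int\chi\Bigl(\frac{X-x}h\Bigr)d\mu(x),\qquad w_{x,h}(X)=\frac{\chi((X-x)/h)}{\max(c_E,\Theta_h(X))}.
\]
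On $E^{Lh}$ we have $\Theta_h\ge c_E$, and so $\int w_{x,h}\,d\mu(x)=h^d$ there. By \eqref{supp},
\begin{equation}\label{avg}
h^d\Tr M(h)^k=\int F_k(x,h)\,d\mu(x),\qquad F_k(x,h)=\Tr\bigl(w_{x,h}M(h)^k\bigr).
\end{equation}
The integrand is bounded by \eqref{unif}. For $x\notin E$ it vanishes when $h$ is small.

\subsection{Flat points}
Let $d=N-1$, so that $\sigma=1$.

\begin{defin}
A point $x\in\Sigma$ is \emph{flat} if the following hold as $h\to0$.
\begin{enumerate}
\item The measures $\mu_{x,h}$ converge vaguely to the Lebesgue measure $\mu_0$ on a hyperplane $T_x$.
\item $1_{\Omega_{x,h}}\to1_{\Omega_x}$ in $L_{1,\rm loc}$, where $\Omega_x$ is either $\R^N$ or a half-space bounded by $T_x$.
\item $a(x+h\,\cdot)1_{\Omega_{x,h}}\to a(x)1_{\Omega_x}$ in $L_{1,\rm loc}$, for some constant matrix $a(x)$.
\end{enumerate}
\end{defin}

If $\mu$ is the Hausdorff measure $\mathcal H^{N-1}$ on a rectifiable set, then (1) holds almost everywhere. In that case (2) holds almost everywhere when $\Omega$ is $\R^N$ or a Lipschitz domain. By De Giorgi's theorem it also holds almost everywhere on the reduced boundary of any domain of finite perimeter. Given (2), condition (3) holds if $a$ is continuous on $\overline\Omega$. In a Lipschitz domain it holds almost everywhere if $a\in W^1_1$, and almost everywhere on $\partial\Omega$ if $a\in BV$. For these facts see \cite{AFP}.

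Let $x$ be flat. Denote by $B_0$ the Neumann realization of $-\operatorname{div}a(x)\nabla$ in $\Omega_x$, and by $B_0^D$ the realization with the Dirichlet condition on $T_x$. Put $S_0=(1+B_0)^{-1}$ and $S_0^D=(1+B_0^D)^{-1}$, and let $\gamma_0$ be the trace on $T_x$. With $f(\lambda)=g((1+\lambda)^{-1})$, define
\[
M_0=\begin{cases}V(x)\,\Gamma_g(S_0,S_0)\bigl[(\gamma_0S_0)^*\gamma_0S_0\bigr]&\text{in case (R)},\\ g(S_0)-g(S_0^D)&\text{in case (D)}.\end{cases}
\]
Let $M_h$ be the operator $M(h)$ rescaled at $(x,h)$. All bounded operators are extended by zero to $L_2(\R^N)$.

\begin{lem}\label{L.blow}
Let $x\in E$ be a flat point and a Lebesgue point of $V$ and $1_E$ with respect to $\mu$. Then $M_h\to M_0$ strongly. Moreover, $\|1_U(M_h-M_0)\|_2\to0$ for every ball $U$.
\end{lem}

\begin{proof}
Write $\Omega_h,\mu_h,E_h,\mathcal E_h$ for the rescaled objects, and $S_{\iota,h}$ for the rescaled operators $(1+h^2B_\iota)^{-1}$. Let $\mathfrak q_h$ be the form of $S_{\iota,h}^{-1}$.

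\emph{Step 1: the resolvents.} Suppose first that $B_\iota$ carries no Dirichlet condition. Put $u_h=S_{\iota,h}v$. The functions $\mathcal E_hu_h$ are bounded in $H^1(\R^N)$; let $u$ be a weak limit point. Test the equation with $\varphi\in C_0^\infty(\R^N)$. The terms in \eqref{resc} containing $t$ and $W$ are $O(h)$. So (2) and (3) show that $u=S_0v$ in $\Omega_x$. Furthermore,
\[
\mathfrak q_h[u_h-\varphi]=(v,u_h)_{\Omega_h}-2\operatorname{Re}(v,\varphi)_{\Omega_h}+\mathfrak q_h[\varphi]\to\mathfrak q_0[u-\varphi],
\]
where $\mathfrak q_0$ is the form of $1+B_0$. Consequently
\begin{equation}\label{H1}
\limsup_{h\to0}\|u_h-\varphi\|_{H^1(\Omega_h)}\le C\|u-\varphi\|_{H^1(\Omega_x)}.
\end{equation}
The right-hand side can be made arbitrarily small, so $S_{\iota,h}\to S_0$ strongly.

For $A_D$, use test functions $\varphi\in C_0^\infty(\R^N\setminus T_x)$. They are dense in the form domain of $B_0^D$. They vanish near $E_h$ for small $h$, since otherwise the regularity of $E$ would contradict (1).

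We must also check that $\gamma_0u=0$. For $\zeta\in C_0^\infty$, the functions $\zeta(\mathcal E_hu_h-u)$ are bounded in $H^1$ and tend to zero in $L_2$ along the chosen sequence. By \eqref{T3}, $\int_{E_h}|\zeta u|^2d\mu_h\to0$. Now $1_{E_h}\mu_h\to\mu_0$ vaguely. Approximating $\zeta u$ in $H^1$ by smooth functions, we conclude that $\int|\zeta u|^2d\mu_0=0$. The preceding argument therefore applies and gives $S_{2,h}\to S_0^D$ strongly.

\emph{Step 2: weak convergence.} Put $Y_h=h^{-\kappa}(S_{1,h}-S_{2,h})$. In case (R),
\begin{equation}\label{Y}
(Y_hv,v')=\int V(x+hy)\,\gamma S_{2,h}v\,\overline{\gamma S_{1,h}v'}\,d\mu_h .
\end{equation}
By \eqref{H1} and \eqref{T3}, we may replace both traces by fixed test functions, with an arbitrarily small error. The measures $V(x+h\,\cdot)\mu_h$ converge vaguely to $V(x)\mu_0$. Hence $Y_h\to V(x)(\gamma_0S_0)^*\gamma_0S_0$ weakly. By \eqref{Duh}, in both cases $M_h\to M_0$ weakly.

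\emph{Step 3: compactness.} The operators $S_{\iota,h}$ and $Y_h$ are uniformly bounded from $L_2$ to $H^1(\Omega_h)$. For $Y_h$ in case (R) this follows from \eqref{Y}. By \eqref{split} with $n=1$, the same is true of $M_h$. The extension operators, Rellich's theorem and (2) now show that $1_UM_hv_h$ is precompact in $L_2$ whenever $h\to0$ along a sequence and $v_h$ is bounded.

If $v$ has compact support, the functions $M_hv$ are supported in a fixed ball. They therefore converge strongly, and so $M_h\to M_0$ strongly. If $v_h\to v$ weakly, self-adjointness gives $M_hv_h\to M_0v$ weakly, and hence $1_UM_hv_h\to1_UM_0v$ strongly. It follows that $1_UM_h\to1_UM_0$ in norm. The trace class bound \eqref{unif} upgrades this to Hilbert--Schmidt convergence.
\end{proof}

\subsection{The Weyl formula}
For $\xi\in\R^d$, put
\[
k_f(\xi,s)=\frac1{2\pi}\int_\R e^{is\eta}f(|\xi|^2+\eta^2)\,d\eta .
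\]
Let $H_f(\xi)$ be the Hankel operator in $L_2(\R_+)$ with kernel
\begin{equation}\label{Hankel}
2\int_{y+z}^\infty k_f(\xi,s)\,ds\ \text{ in case (R)},\qquad2k_f(\xi,y+z)\ \text{ in case (D)}.
\end{equation}
For $f(\lambda)=\lambda^{-m}$ and $|\xi|=1$, the function $k_f$ is the one-dimensional Bessel kernel of order $2m$. We denote the two resulting operators by $H_m$ and $H_m^D$. The proof below shows that they lie in every Schatten class. Their kernels are positive, so each has a positive eigenvalue.

At a flat point, let $\nu$ be the unit normal to $T_x$, and put
\[
\alpha(x)=a(x)\nu\cdot\nu,\qquad\varrho(x)=\Bigl(\frac{\alpha(x)}{\det a(x)}\Bigr)^{1/2},\qquad b(x)=\frac{\varsigma(x)V(x)}{\alpha(x)^{1/2}}.
\]
Here $\varsigma=1$ if $\Omega_x$ is a half-space, and $\varsigma=\frac12$ if $\Omega_x=\R^N$.

\begin{thm}\label{T.Weyl}
Let $d=N-1$, let $\mu$-almost every point be flat, and let $m>0$.

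\emph{(i)} In case \emph{(R)}, with $\theta=(N-1)/(2m+1)$,
\[
\nb_\pm(R_m,\theta)=\frac{\omega_d}{(2\pi)^d}\int\varrho(x)\Tr\bigl(b(x)H_m\bigr)_\pm^\theta\,d\mu(x).
\]

\emph{(ii)} For $m=1$, with $\theta=(N-1)/3$, the formula
\[
\nb_\pm(R_1,\theta)=\frac{\omega_d}{(2\pi)^d}\int\varrho(x)\bigl(b(x)/2\bigr)_\pm^\theta\,d\mu(x)
\]
holds under the weaker conditions \eqref{class}.

\emph{(iii)} In case \emph{(D)}, with $\theta=(N-1)/(2m)$,
\[
\nb_\pm(R_m^D,\theta)=\frac{\omega_d}{(2\pi)^d}\Tr(H_m^D)_\pm^\theta\int_E\varrho(x)\,d\mu(x).
\]
\end{thm}

\begin{proof}
By \eqref{cont}, in (i) we may assume that the weights are bounded. We prove (i) and (iii) together, setting $b=1$ in case (D).

\emph{Step 1: the model.} Let $a(x)=I$ and $\Omega_x=\{y_N>0\}$. After the Fourier transform along $T_x$, the operator $M_0$ is a direct integral over $\xi\in\R^d$. We claim that its fibre is $bH_f(\xi)$. In case (D) this is the method of images.

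In case (R), apply the cosine transform in $y_N$. Then $S_0$ becomes multiplication by $s(\eta)=(1+|\xi|^2+\eta^2)^{-1}$, and $(\gamma_0S_0)^*\gamma_0S_0$ has kernel $\frac2\pi s(\eta)s(\zeta)$. The map $\Gamma_g(S_0,S_0)$ multiplies this kernel by the divided difference of $g$. The result is
\[
\frac2\pi\,\frac{f(|\xi|^2+\eta^2)-f(|\xi|^2+\zeta^2)}{\zeta^2-\eta^2}.
\]
This is also the cosine transform of the first kernel in \eqref{Hankel}. To check it, use
\[
\int_0^s\cos(\eta y)\cos(\zeta(s-y))\,dy=\frac{\eta\sin\eta s-\zeta\sin\zeta s}{\eta^2-\zeta^2}
\]
and integrate by parts in $s$.

If $\Omega_x=\R^N$, then $M_0$ annihilates the functions odd in $y_N$. On even functions we recover the half-space problem with $\mu_0/2$ in place of $\mu_0$. This gives the factor $\varsigma$ in case (R).

For general $a(x)$, substitute $y=a(x)^{1/2}z$. Volume in $y$ is $(\det a)^{1/2}$ times volume in $z$, and area on $T_x$ is $\varrho^{-1}$ times area in $z$. So the operator becomes the Laplacian, the weight is multiplied by $\alpha^{-1/2}$, and a unit of area on $T_x$ becomes $\varrho$ units. Consequently, the trace of $M_0^k$ per unit area of $T_x$ equals
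\begin{equation}\label{unit}
(2\pi)^{-d}\varrho(x)\int_{\R^d}\Tr\bigl(b(x)H_f(\xi)\bigr)^kd\xi .
\end{equation}

\emph{Step 2: the moments.} Let $x$ be as in Lemma \ref{L.blow}. After rescaling, $w_{x,h}$ converges uniformly to $w_0=\chi/\max(c_E,\chi*\mu_0)$. The lemma gives $F_k(x,h)\to\Tr(w_0M_0^k)$ for $k\ge2$.

By \eqref{supp}, the operator $M_0$ acts in the strip $\dist(y,T_x)\le L$. In this strip $\chi*\mu_0\ge c_E$, so $w_0$ has integral $1$ over each hyperplane parallel to $T_x$. Since $M_0$ commutes with translations along $T_x$, the limit of $F_k(x,h)$ is \eqref{unit}.

Apply dominated convergence in \eqref{avg}. By Section \ref{S.traces}, the hypothesis of Lemma \ref{L.scales}(ii) holds with
\[
\mathcal N_K^\pm(s)=(2\pi)^{-d}\int_E\varrho(x)\int_{\R^d}n_\pm\bigl(s,b(x)H_{f_K}(\xi)\bigr)\,d\xi\,d\mu(x).
\]

\emph{Step 3: the limit $K\to\infty$.} The kernel of $H_\Phi(\xi)$ is smooth and has support in a fixed bounded set. All its derivatives decrease rapidly in $\xi$. Hence $\|H_\Phi(\xi)\|_p\le C_{p,n}(1+|\xi|)^{-n}$ for all $p,n>0$. By dilation, $H_{\Phi(\tau^2\cdot)}(\xi)$ is unitarily equivalent to $\tau^\kappa H_\Phi(\tau\xi)$. For $p\le1$ it follows that
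\[
\sum_{k\in\mathbb Z}\bigl\|2^{2mk}H_{\Phi(4^k\cdot)}(\xi)\bigr\|_p^p\le C|\xi|^{-p\ell}.
\]
For $\xi\ne0$, the functions $k_{f_K}(\xi,\cdot)$ converge in $L_1(\R)$ to $k_{\lambda^{-m}}(\xi,\cdot)$, by the same scaling. So $H_{f_K}(\xi)$ converges in $\|\cdot\|_p$ to an operator unitarily equivalent to $|\xi|^{-\ell}H$. Here $H$ stands for $H_m$ or $H_m^D$.

Take $p<\theta$. For fixed $s$, the integers $n_\pm(s,bH_{f_K}(\xi))$ are at most $C|\xi|^{-p\ell}$, uniformly in $K$ and $x$. In particular they vanish for large $|\xi|$. Since $p\ell<d$, dominated convergence applies. Finally,
\[
\int_{\R^d}n_\pm(s,|\xi|^{-\ell}bH)\,d\xi=\omega_ds^{-\theta}\Tr(bH)_\pm^\theta .
\]
Lemma \ref{L.scales}(ii) now gives (i) and (iii).

\emph{Step 4: proof of \emph{(ii)}.} The operator $H_1$ has kernel $e^{-y-z}$, so its only nonzero eigenvalue is $\frac12$. At flat points the density of $\mu$ is positive. Hence there are increasing regular compact sets $G_n$ on which $V_1,V_2$ are bounded and such that $\mu(\Sigma\setminus G_n)\to0$. Apply (i) to the weights $V_\iota1_{G_n}$, and use Lemmas \ref{L.trunc} and \ref{L.BS}.
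\end{proof}

The operator $H_1^D$ also has kernel $e^{-y-z}$, which gives the second formula in Section 1.2. The operator $H_2$ has kernel $\frac12(2+y+z)e^{-y-z}$ and nonzero eigenvalues $(3\pm\sqrt{10})/8$. Thus the positive and negative eigenvalues of $R_2$ have the same order even when $V\ge0$.

\begin{rem}
Condition (3) cannot be omitted. Let $\Omega$ be a ball, $\mu$ the surface measure, $V_1=0$ and $V_2=1$. Near the boundary take
\[
a(X)=\mathsf a(\dist(X,\partial\Omega))I,\qquad\mathsf a(r)=2+\sin\log\log(1/r).
\]
If $h_n\to0$ and $\mathsf a(h_n)=\mathsf a_0\in[1,3]$, then (3) holds along this sequence with the limit $\mathsf a_0I$. The proof above and \eqref{sandwich} apply along the sequence. They show that $h_n^dn_+(h_n^\ell,R_m)$ tends to a positive constant times $\mathsf a_0^{-(m+1)\theta}$. So $\nb_+(R_m,\theta)$ does not exist.
\end{rem}

\subsection{Self-similar sets}
Let $\Sigma=\bigcup_i\psi_i\Sigma$, where $\psi_i$ are finitely many contracting similitudes with ratios $r_i$. Suppose that there is a bounded open set $\mathcal O$ which meets $\Sigma$ and whose images $\psi_i\mathcal O\subset\mathcal O$ are disjoint. By \cite{Sch}, such a set exists whenever the usual open set condition holds. Let $\sum r_i^d=1$ with $d>N-2$, and let $\mu$ be the normalized Hausdorff measure on $\Sigma$. This measure is Ahlfors regular, and $\mu=\sum r_i^d(\psi_i)_*\mu$.

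We assume that $a=I$ and that
\begin{equation}\label{compat}
\psi_i(\Omega\cap\mathcal O)=\Omega\cap\psi_i\mathcal O\quad\text{for all }i.
\end{equation}
Condition \eqref{compat} is automatic for $\Omega=\R^N$. It also allows $\Sigma$ to be a self-similar part of $\partial\Omega$.

\begin{thm}\label{T.frac}
Suppose that the numbers $\log r_i$ generate a dense subgroup of $\R$. Then for each $m>0$ there are constants $c_\pm\ge0$ such that, for all admissible $V_1,V_2\in L_{(\vartheta)}$ and $\theta$ as in \eqref{theta},
\[
\nb_\pm(R_m,\theta)=\int\bigl(c_+V_\pm^\theta+c_-V_\mp^\theta\bigr)d\mu .
\]
For $m=1$ we have $c_-=0<c_+$, and the formula holds under conditions \eqref{class}.
\end{thm}

\begin{proof}
For a word $\mathbf j$, let $\psi_{\mathbf j}$ be the corresponding composition and $r_{\mathbf j}$ its ratio. We first recall why
\begin{equation}\label{layer}
\mu\{x:\dist(x,\R^N\setminus\mathcal O)\le r\}\le Cr^\delta
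\end{equation}
for some $\delta>0$. Choose $\mathbf j$ with $\psi_{\mathbf j}\Sigma\subset\mathcal O$, and cut the code of $x$ into blocks of length $|\mathbf j|$. If $\mathbf j$ occurs among the first $n$ blocks, then $\dist(x,\R^N\setminus\mathcal O)\ge c(\min r_i)^{n|\mathbf j|}$. The remaining points have measure at most $(1-r_{\mathbf j}^d)^n$.

Fix $f$ and $k\ge2$. By Lemma \ref{L.loc}, $F_k(x,h)$ can be computed from the operators localized to a ball $U$ of radius $L'h$ centred at $x$, where $L'$ depends only on $f$ and $k$. Suppose that $V_1,V_2$ are constant in $U$. After rescaling, the local resolvents differ by $O(h^\sigma)$, as operators into $H^1$, from the resolvent $S$ of the local form $\int|\nabla v|^2$. By \eqref{Duh} and \eqref{Y}, the local version of $M_h$ equals
\[
V(x)\,\Gamma_g(S,S)\bigl[(\gamma S)^*\gamma S\bigr]+O(h^\sigma)
\]
in norm. Its trace norm is bounded, by Lemma \ref{L.Sp}. Apart from the factor $V(x)$, the leading term depends only on $\Omega_{x,h}$ and $\mu_{x,h}$ in the rescaled ball. The same is true of the rescaled function $w_{x,h}$.

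Let $F_k^0$ denote $F_k$ for the pair of weights $(0,1)$. We obtain two relations:
\begin{align}
F_k(x,h)&=V(x)^kF_k^0(x,h)+O(h^\sigma),\label{lin}\\
F_k^0(\psi_{\mathbf j}x,r_{\mathbf j}h)&=F_k^0(x,h)+O(h^\sigma)\quad\text{if }U\subset\mathcal O.\label{sim}
\end{align}
For the second one, note that $\Sigma\subset\overline{\mathcal O}$. Hence $\mu$ coincides with $r_{\mathbf j}^d(\psi_{\mathbf j})_*\mu$ on $\psi_{\mathbf j}\mathcal O$. Together with \eqref{compat}, this shows that the two sets of rescaled local data differ by an orthogonal map.

Put $G(h)=\int F_k^0(x,h)d\mu(x)$. By \eqref{avg}, this function is bounded and continuous on $(0,1]$. From \eqref{layer} and \eqref{sim},
\[
G(h)=\sum_ir_i^d\,G(h/r_i)+O(h^\sigma+h^\delta).
\]
Extend $G$ by zero for $h>1$. In the variable $\log(1/h)$ this is a renewal equation with a non-arithmetic distribution. Its forcing term is piecewise continuous and decays exponentially, so it is directly Riemann integrable. By the renewal theorem \cite[Sect.~XI.1]{Fel}, $G(h)$ has a limit $G_k$ as $h\to0$. Using \eqref{sim} again, for every word $\mathbf j$,
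\[
\int_{\psi_{\mathbf j}\Sigma}F_k^0(x,h)\,d\mu(x)\to r_{\mathbf j}^dG_k .
\]

By Section \ref{S.traces} and Lemma \ref{L.scales}(ii), the limits $c_\pm=\nb_\pm(A^{-m}-A_1^{-m},\theta)$ exist. Here $A_1$ has the constant weight $1$. Let $\mathcal N_K^{0,\pm}$ be the corresponding limit functions.

Now let $V_1,V_2$ be constant on each set $\psi_{\mathbf j}\Sigma$ of a fixed generation. Such weights are dense in $L_{(\vartheta)}$, and they are constant near almost every point. By \eqref{lin}, $h^d\Tr M(h)^k\to G_k\int V^kd\mu$. Therefore, away from a countable set of $s$,
\[
\mathcal N_K^\pm(s)=\int_{V>0}\mathcal N_K^{0,\pm}(s/V)\,d\mu+\int_{V<0}\mathcal N_K^{0,\mp}(s/|V|)\,d\mu .
\]
Both integrals are finite sums. Lemma \ref{L.scales}(ii) gives the formula for these weights, and \eqref{cont} extends it to $L_{(\vartheta)}$. The assertions for $m=1$ follow from Theorem \ref{T.two} and Lemma \ref{L.trunc}.
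\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.
\bibitem{BGLL} J. Behrndt, G. Grubb, M. Langer, V. Lotoreichik, Spectral asymptotics for resolvent differences of elliptic operators with $\delta$ and $\delta'$-interactions on hypersurfaces, J. Spectr. Theory 5 (2015), 697--729.
\bibitem{BLLLP} J. Behrndt, M. Langer, I. Lobanov, V. Lotoreichik, I. Popov, A remark on Schatten--von Neumann properties of resolvent differences of generalized Robin Laplacians on bounded domains, J. Math. Anal. Appl. 371 (2010), 750--758.
\bibitem{BLL} J. Behrndt, M. Langer, V. Lotoreichik, Trace formulae and singular values of resolvent power differences of self-adjoint elliptic operators, J. London Math. Soc. 88 (2013), 319--337.
\bibitem{B62} M. Sh. Birman, Perturbations of the continuous spectrum of a singular elliptic operator by varying the boundary and the boundary conditions, Vestnik Leningrad. Univ. 17 (1962), no.~1, 22--55.
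\bibitem{BS79} M. Sh. Birman, M. Z. Solomyak, Asymptotic behavior of the spectrum of variational problems on solutions of elliptic equations, Siberian Math. J. 20 (1979), 1--15.
\bibitem{BSbook} M. Sh. Birman, M. Z. Solomyak, \emph{Spectral Theory of Self-Adjoint Operators in Hilbert Space}, Reidel, 1987.
\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.
\bibitem{CS} T. Coulhon, A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem, Proc. London Math. Soc. 96 (2008), 507--544.
\bibitem{Cw} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, Ann. of Math. 106 (1977), 93--100.
\bibitem{Endo} Y. Endo, Weyl asymptotics for Kre\u\i n--Feller operators associated with self-similar measures in higher dimensions, arXiv:2612.13162.
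\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{FL} R. L. Frank, S. Larson, Spectral asymptotics for Robin Laplacians on Lipschitz sets, arXiv:2410.22238.
\bibitem{G84} G. Grubb, Singular Green operators and their spectral asymptotics, Duke Math. J. 51 (1984), 477--528.
\bibitem{G11} G. Grubb, Spectral asymptotics for Robin problems with a discontinuous coefficient, J. Spectr. Theory 1 (2011), 155--177.
\bibitem{G14} G. Grubb, Spectral asymptotics for nonsmooth singular Green operators (with an appendix by H. Abels), Comm. Partial Differential Equations 39 (2014), 530--573.
\bibitem{HKT} P. Haj\l asz, P. Koskela, H. Tuominen, Sobolev embeddings, extensions and measure density condition, J. Funct. Anal. 254 (2008), 1217--1234.
\bibitem{KLP} M. Karpukhin, J. Lagac\'e, I. Polterovich, Weyl's law for the Steklov problem on surfaces with rough boundary, arXiv:2204.05294.
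\bibitem{Lal} S. Lalley, The packing and covering functions of some self-similar fractals, Indiana Univ. Math. J. 37 (1988), 699--710.
\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{NS} K. Naimark, M. Solomyak, The eigenvalue behaviour for the boundary value problems related to self-similar measures on $\R^d$, Math. Res. Lett. 2 (1995), 279--298.
\bibitem{Rog} L. G. Rogers, Degree-independent Sobolev extension on locally uniform domains, J. Funct. Anal. 235 (2006), 619--665.
\bibitem{R23} G. Rozenblum, Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a domain with Lipschitz boundary, arXiv:2304.04047.
\bibitem{R26} G. Rozenblum, Spectral properties of the resolvent difference for singularly perturbed operators, Doc. Math. 31 (2026), 223--261. Section numbers refer to arXiv:2405.03335.
\bibitem{Sch} A. Schief, Separation properties for self-similar sets, Proc. Amer. Math. Soc. 122 (1994), 111--115.
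\bibitem{SV} M. Solomyak, E. Verbitsky, On a spectral problem related to self-similar measures, Bull. London Math. Soc. 27 (1995), 242--248.
\end{thebibliography}

\end{document}
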